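\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\herm}[2]{\langle#1,#2\rangle}
\newcommand{\K}{\mathbf{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary support bound]{An elementary bound on the support of supercuspidal matrix coefficients of the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix coefficients of level $n$ of a supercuspidal representation of $\GL_r$ over a non-archimedean local field
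are known to be supported, modulo the center, in a ball of radius $c(r)n$.
We prove this directly from the vanishing of the Jacquet modules, by examining a point of the support
at which $\norm{g}^r/\abs{\det g}$ is maximal.
\end{abstract}

\maketitle

\section{Introduction}
Fix a non-archimedean local field $F$, of any characteristic, with ring of integers $\OO$, uniformizer $\varpi$
and residue field of cardinality $q$. We consider the group $G=\GL_r(F)$, its center $Z$,
the compact subgroup $\K=\GL_r(\OO)$, and the normal subgroups $K(n)=1+\varpi^n\Mat_r(\OO)$, $n\ge1$, of $\K$.
The norm $\norm{X}$ of a matrix $X$ is the largest absolute value of its entries, where $\abs{\varpi}=q^{-1}$.
For $N\ge0$ put
\[
\ball(N)=\{g\in G:\norm{g}\le q^N,\ \norm{g^{-1}}\le q^N\}.
\]
All representations are smooth and complex. A representation is supercuspidal if its Jacquet modules with respect to
all proper parabolic subgroups vanish. It need not be irreducible or admissible.

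Our aim is an elementary proof of the following theorem, which is \cite[Theorem 1.1]{Lap} with a specific constant.

\begin{theorem} \label{thm: main}
Put $c(r)=\binom{2r}{r-1}-r$. Suppose that $(\pi,V)$ is a supercuspidal representation of $G$, that $n\ge1$,
and that $v\in V$ and $v^\vee\in V^\vee$ are $K(n)$-invariant. Then $(\pi(g)v,v^\vee)=0$ for all $g$ outside
$Z\ball(c(r)(n-1))$, and in particular for all $g$ outside $Z\ball(c(r)n)$.
\end{theorem}

Finis, Lapid and M\"uller \cite{FLM} obtained a bound of this form from the Bushnell--Kutzko classification \cite{BK}.
Lapid \cite{Lap} replaced the classification by the functional equation of Rankin--Selberg integrals,
a formula for the formal degree in terms of a conductor, and Howe's integrality theorem for formal degrees.
Recently, Glazer, Lapid, Mao and Shusterman \cite{GLMS} proved a linear bound for all reductive groups in characteristic zero,
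using Howe's finiteness conjecture (Clozel's theorem) and motivic integration.
Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} gave a direct argument for all reductive groups in any characteristic,
but their constant depends on $\pi$.

The proof below uses none of these results. It has two steps.
First, a $K(n)$-invariant vector which survives averaging over a compact open subgroup of a unipotent radical
has a matrix coefficient which is non-zero somewhere on that radical outside the subgroup.
Second, if two consecutive elementary divisors of a point of the support are far apart, then the first step allows us
to exchange the corresponding diagonal factor for a large unipotent matrix, and this increases $\norm{g}^r/\abs{\det g}$.
Hence there are no large gaps at a point where this quantity is maximal.

The tools are classical. Lemma \ref{lem: HC} is Harish-Chandra's compactness theorem, and \eqref{eq: hecke}
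is the usual multiplication rule for Hecke operators, as in the work of Bernstein and Casselman.
The link between supports and averages over unipotent subgroups is also exploited in \cite{FL,AGKS},
and the positivity of an invariant Hermitian form is used, in a different way, in \cite{GLMS}.
To our knowledge the exchange and the resulting extremal argument are new. We make no claim for other reductive groups.

For applications of such bounds to intertwining operators and limit multiplicities, see \cite{FLM,FL,GLMS}.

\section{A variant for averaged translates}
From now on $(\pi,V)$ is a supercuspidal representation of $G$.
For a compact subgroup $H$ of $G$ let $e_H$ be the projection onto $V^H$ given by averaging over $H$,
and abbreviate $e_n=e_{K(n)}$. For $v\in V$ define
\[
S_n(v)=\{g\in G:e_n\pi(g)v\ne0\}.
\]
This set is stable under left multiplication by $Z\K$, since $Z\K$ normalizes $K(n)$.
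It contains the support of $g\mapsto(\pi(g)v,v^\vee)$ for every $K(n)$-invariant $v^\vee\in V^\vee$.
We measure its size by the function
\[
h(g)=\log_q\frac{\norm{g}^r}{\abs{\det g}},
\]
which is integer-valued and invariant under $Z\K$ on both sides.

\begin{theorem} \label{thm: variant}
If $v\in V^{K(n)}$, then $h(g)\le c(r)(n-1)$ for all $g\in S_n(v)$.
\end{theorem}

We need a little more notation. Let $A^+$ be the set of matrices
\[
\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_r}),\qquad \lambda\in\Z^r,\quad 0=\lambda_1\le\dots\le\lambda_r.
\]
The Cartan decomposition reads $G=Z\K A^+\K$, and $h(\varpi^\lambda)=\lambda_1+\dots+\lambda_r$.
For $1\le j<r$ let $U_j$ be the group of matrices
\[
\begin{pmatrix}I_j&0\\X&I_{r-j}\end{pmatrix},
\]
and for $N\in\Z$ let $U_j(N)$ be the compact open subgroup of $U_j$ defined by $\norm{X}\le q^N$.
The vanishing of the Jacquet module with respect to $U_j$ means that for every $v\in V$
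\begin{equation} \label{eq: cusp}
e_{U_j(N)}v=0\quad\text{for all sufficiently large }N
\end{equation}
(see \cite[2.33]{BZ}). If $a=\varpi^\lambda\in A^+$ and $t=\lambda_{j+1}-\lambda_j$, then $aU_j(t-n)a^{-1}\subset K(n)$. Therefore
\begin{equation} \label{eq: absorb}
e_n\pi(a)=e_n\pi(a)e_{U_j(t-n)}.
\end{equation}
These two relations give the qualitative form of Theorem \ref{thm: variant} (cf.~\cite[3.21]{BZ}), whose proof we recall.

\begin{lemma} \label{lem: HC}
For every $v\in V$ and $n\ge1$, the function $h$ is bounded on $S_n(v)$.
\end{lemma}

\begin{proof}
The set $\pi(\K)v$ is finite, so by \eqref{eq: cusp} there is $N_0$ such that $e_{U_j(N)}$ annihilates it for all $j$ and all $N\ge N_0$.
By \eqref{eq: absorb}, the double coset $Z\K\varpi^\lambda\K$, $\varpi^\lambda\in A^+$, can meet $S_n(v)$ only if
$\lambda_{j+1}-\lambda_j<N_0+n$ for all $j$.
\end{proof}

The bound in the lemma depends on $v$. The next two propositions will remove this dependence.

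\begin{proposition} \label{prop: unip}
Suppose that $w\in V^{K(n)}$ and $e_{U_j(N)}w\ne0$. Then $S_n(w)$ contains an element of $U_j\setminus U_j(N)$.
\end{proposition}

\begin{proposition} \label{prop: exchange}
Suppose that $v\in V^{K(n)}$ and $a=\varpi^\lambda\in A^+\cap S_n(v)$. Then for each $1\le j<r$ there is $g\in S_n(v)$ with
\[
h(g)\ge h(a)+j(\lambda_{j+1}-\lambda_j)-r(\lambda_j+n-1).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop: unip}]
Write $C=U_j(N)$ and choose $\xi\in V^\vee$ with $(e_Cw,\xi)\ne0$.
By Lemma \ref{lem: HC}, all matrix coefficients of $\pi$ have compact support on the open subgroup $G^0=\{g\in G:\abs{\det g}=1\}$.
Hence
\[
\herm{x}{y}=\int_{G^0}(\pi(g)x,\xi)\,\overline{(\pi(g)y,\xi)}\ dg
\]
is a $G^0$-invariant Hermitian form on $V$, with $\herm{e_Cw}{e_Cw}>0$.
The projections $e_n$ and $e_C$ are self-adjoint for this form, and $e_nw=w$. Thus
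\[
\herm{e_ne_Cw}{w}=\herm{e_Cw}{w}=\herm{e_Cw}{e_Cw}>0,
\]
so that $e_ne_Cw\ne0$. In other words, the integral of $u\mapsto e_n\pi(u)w$ over $U_j(N)$ is non-zero.
By \eqref{eq: cusp}, its integral over $U_j(N')$ is zero for some $N'>N$.
So this function is non-zero at some point of $U_j(N')\setminus U_j(N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: exchange}]
Let $t=\lambda_{j+1}-\lambda_j$ and factor $a=bd$, where
\[
b=\diag(I_j,\varpi^tI_{r-j}),\qquad
d=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_j},\varpi^{\lambda_{j+1}-t},\dots,\varpi^{\lambda_r-t}).
\]
Both factors lie in $A^+$. By Gaussian elimination, any $k\in K(n)$ is a product $k_-k_+$ of a lower and an upper triangular
element of $K(n)$. Then $bkd=(bk_-b^{-1})\,a\,(d^{-1}k_+d)\in K(n)aK(n)$. Averaging over $k$, we get
\begin{equation} \label{eq: hecke}
e_n\pi(b)e_n\pi(d)v=e_n\pi(a)v\ne0.
\end{equation}

Put $w=e_n\pi(d)v$. By \eqref{eq: hecke}, and \eqref{eq: absorb} applied to $b$, we have $e_{U_j(t-n)}w\ne0$.
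Proposition \ref{prop: unip} provides $u\in U_j$ with
\[
\norm{u}\ge q^{t-n+1}\qquad\text{and}\qquad e_n\pi(u)w\ne0.
\]
As $w$ is the average of the vectors $\pi(kd)v$, $k\in K(n)$, there is $k\in K(n)$ such that $g=ukd$ belongs to $S_n(v)$.

It remains to estimate $h(g)$. Some entry in the first $j$ columns of $u$ has absolute value $\norm{u}$.
The same entry of $uk$ also has absolute value $\norm{u}$, because $\norm{uk-u}\le q^{-n}\norm{u}$.
Right multiplication by $d$ multiplies this entry by $\varpi^{\lambda_i}$ for some $i\le j$. Hence
\[
\norm{g}\ge q^{t-n+1-\lambda_j},\qquad\text{while}\qquad\abs{\det g}=\abs{\det d}=q^{(r-j)t-h(a)}.
\]
Therefore
\[
h(g)\ge r(t-n+1-\lambda_j)-(r-j)t+h(a)=h(a)+jt-r(\lambda_j+n-1).\qedhere
\]
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm: variant}]
We may assume that $v\ne0$, so that $1\in S_n(v)$. By Lemma \ref{lem: HC}, $h$ attains a maximum on $S_n(v)$.
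Write a point where it does so as $zk_1ak_2$, with $z\in Z$, $k_1,k_2\in\K$ and $a=\varpi^\lambda\in A^+$.
The vector $\pi(k_2)v$ is again $K(n)$-invariant, and $S_n(\pi(k_2)v)=S_n(v)k_2^{-1}$.
After replacing $v$ by this vector, which does not change the maximum, we may assume that $a\in S_n(v)$ and that the maximum is $h(a)$.

Proposition \ref{prop: exchange} now forces
\[
j(\lambda_{j+1}-\lambda_j)\le r(\lambda_j+n-1),\qquad j=1,\dots,r-1.
\]
In terms of $\mu_j=\lambda_j+n-1$, this says that $\mu_{j+1}\le\frac{r+j}{j}\mu_j$.
Since $\mu_1=n-1$, we get $\mu_j\le\binom{r+j-1}{r}(n-1)$ for all $j$ by induction. Consequently,
\[
h(a)=\sum_{j=1}^r\lambda_j\le\Bigl(\sum_{j=1}^r\binom{r+j-1}{r}-r\Bigr)(n-1)=\Bigl(\binom{2r}{r+1}-r\Bigr)(n-1)=c(r)(n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $(\pi(g)v,v^\vee)\ne0$, so that $g\in S_n(v)$, and let $\varpi^\lambda\in A^+$ be such that $g\in Z\K\varpi^\lambda\K$.
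By Theorem \ref{thm: variant},
\[
0=\lambda_1\le\dots\le\lambda_r\le h(g)\le c(r)(n-1).
\]
Hence $\K\varpi^\lambda\K\subset\ball(c(r)(n-1))$.
\end{proof}

\begin{remark}
For $n=1$, Theorem \ref{thm: main} recovers the familiar fact that the support lies in $Z\K$.
For $r=2$ we have $c(2)=2$, and Theorem \ref{thm: variant} is sharp for every $n$, by the following example (cf.~\cite[\S2.1]{GLMS}).
Take $\pi$ of level $0$, and $K(1)$-invariant vectors $x\in V$ and $x^\vee\in V^\vee$ with $(x,x^\vee)=1$.
Let $b=\diag(1,\varpi^{n-1}I_{r-1})$. Then $v=\pi(b^{-1})x$ and $v^\vee=\pi^\vee(b)x^\vee$ are $K(n)$-invariant and
$(\pi(b^2)v,v^\vee)=1$, while $h(b^2)=2(r-1)(n-1)$.
For larger $r$ our constant, which is less than $4^r$, is presumably far from optimal.
\end{remark}

\end{document}
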